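\documentclass[prl,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{{\mathbf #1}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Perfect Coordination of Interacting Perceptrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A learning rule is given by which $N$ perceptrons competing in the
Minority Game reach the smallest possible loss, $\langle G^2\rangle=1$,
and share it equally. The Hebb rule gives $(1-2/\pi)N$. All agents use
the same algorithm, and their only feedback is the sign of the minority.
For random patterns and a decreasing learning rate, only finitely many
rounds miss the optimum, and the weight vectors approach a regular
polygon, the only configuration which is both optimal and fair. For a
small constant learning rate $\eta$ the excess loss is at most
$e^{-1/(16N\eta)}$. For every input sequence, including the true history
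of the game, the time average of $|G|$ is at most $2+N\eta$.
\end{abstract}
\maketitle

Neural networks which are trained on each other's outputs are simple
models for populations of adaptive agents, and one would like to know how
much cooperation can arise in them from learning alone. A standard test
is the Minority Game \cite{CZ}, a symmetric form of Arthur's bar problem
\cite{Arthur}. An odd number $N$ of agents repeatedly choose between two
sides, the smaller group wins, and only the winning side is announced.
The global profit $G$ is the number of winners minus the number of
losers. Guessing gives $\langle G^2\rangle=N$, and no strategy can get
below $\langle G^2\rangle=1$.

Kinzel, Metzler and Kanter \cite{KMK,MKK} gave each agent a perceptron
and trained it on the minority decision with the Hebb rule. Replacing the
history by random patterns, they obtained
\begin{equation}\label{old}
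\langle G^2\rangle=(1-2/\pi)\,N
\end{equation}
for large systems and small learning rates. They identified this as the
best value for perceptrons with unbroken permutation symmetry, and asked
whether competing networks can do better. The question was raised again
in Ref.~\cite{Review}.

In this Letter we show that perceptrons can reach $\langle G^2\rangle=1$
while keeping the equal profits of Ref.~\cite{KMK}. Two changes are made:
the weight vectors are kept on a circle, and the sine function which
describes a Hebbian step on this circle is replaced by a triangle wave.
The permutation symmetry is then broken to that of a ring, and the agents
arrange themselves at equal distances. All bounds are proved for finite
systems and finite learning steps.

Losses of order one are known for other strategies, each with a
restriction. (a) Perceptrons with a single input \cite{MKK}, agents who
correct for their own impact \cite{MC}, and stochastic rules whose
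switching dies out \cite{DSC,Biswas} reach $|G|=1$. But the population
splits into fixed camps, and at least one agent loses every round. Two
designated random players restore equal gains at the price of a loss
above the minimum \cite{Biswas}. (b) Reents, Metzler and Kinzel
\cite{RMK} let each loser change sides with probability $2\rho/N$. This
is fair and uses only the minority sign, and it is the closest result
that we know. For large $N$ it gives
\begin{equation}\label{rmk}
\langle|G|\rangle=1+\rho\;,\qquad
\langle G^2\rangle=1+4\rho+\tfrac43\rho^2\;,
\end{equation}
an excess which is linear in the rate of adaptation. (c) Rajpal and Dhar
\cite{RD} reach an optimal and fair cycle in $O(N)$ rounds. Their agents
know $N$ and are told the size of the minority, which the rules of
Ref.~\cite{KMK} do not allow.

The rule presented here needs only the minority sign, leaves no permanent
losers, and replaces the linear excess in Eq.~(\ref{rmk}) by an
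exponentially small one, or by zero. The common input serves as a signal
for taking turns, an idea used by Cigler and Faltings for channel
allocation \cite{CF}. The learning step stretches one half of the circle
and shrinks the other, like the update in Horstein's feedback scheme
\cite{Horstein}, and we measure progress by a relative entropy, as is
customary for multiplicative updates \cite{KW}. Equally spaced phases
are also produced by desynchronization algorithms \cite{Desync}, in
which, however, each unit observes its neighbours.

There are $N=2n+1\ge3$ agents with weight vectors
$\vec w^i\in\mathbb R^M$, $M\ge2$. In each round they receive a common
input $\vec x$. The decisions, the minority sign and the global loss are
\begin{equation}
\sigma^i=\sign(\vec w^i\cdot\vec x)\;,\qquad
S=-\sign\sum_i\sigma^i\;,\qquad
L=-G=\Big|\sum_i\sigma^i\Big|\;.
\end{equation}
Agent $i$ pays $\lambda^i=-S\sigma^i$, so that $\sum_i\lambda^i=L$.

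We fix an arbitrary plane through the origin, the same for all agents.
The initial weights are projected onto it and normalized. Agent $i$ is
then described by an angle $\theta_i$, and the input by the angle
$\phi$ of its projection. We take $\sigma^i=+1$ if
$\theta_i-\phi\in(-\pi/2,\pi/2]$ modulo $2\pi$, and $\phi=0$ if the
projection vanishes; this settles all ties. A small Hebbian step followed
by normalization changes $\theta_i$ in proportion to
$S\sin(\phi-\theta_i)$. We use instead the triangle rule,
\begin{equation}\label{rule}
\theta_i\;\to\;\theta_i+\eta\,S\,\arcsin\big(\sin(\phi-\theta_i)\big)\;,
\qquad 0<\eta\le\tfrac12\;.
\end{equation}
An agent needs only its own weights, the input and $S$.

Three kinds of input are considered. The \emph{true history} is the
window of the last $M$ minority signs. \emph{Random patterns}, as in the
calculation of Ref.~\cite{KMK}, are independent standard Gaussian
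vectors; their angles $\phi_t$ are independent and uniform. A
\emph{clock} is the input $\phi_t=\omega t$ with irrational
$\omega/2\pi$. It requires no signal from outside the game, since the
agents only have to count the rounds.

The initial angles are assumed to be distinct and are otherwise
arbitrary. We number the agents in cyclic order, with
$\theta_{i+N}=\theta_i+2\pi$, and define
\begin{equation}\label{D}
a_i=\theta_i-\theta_{i-1}\;,\qquad
D=-\sum_{i=1}^N\ln\frac{Na_i}{2\pi}\;.
\end{equation}
$D/N$ is the relative entropy of the uniform distribution with respect to
the normalized gaps $a_i/2\pi$. Hence $D\ge0$, with equality only for the
regular polygon. For independent isotropic initial weights, $a_i/2\pi$
has the distribution Beta$(1,N-1)$, and the initial value $D_0$ has the
mean $N(\sum_{k<N}1/k-\ln N)<0.58\,N$.

A bar denotes the average over a uniform $\phi$ at fixed weights. The
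mean loss of agent $i$ is $p_i=\overline{\lambda^i}$, and
$u=\max p_i-\min p_i$ measures unfairness. The expectation over all
patterns is written $\E$, and $\langle\cdot\rangle$ is the upper limit of
its time average. Our results are the following.
\begin{itemize}
\item[(i)] For random patterns, $N$ nonzero vectors in $\mathbb R^M$ give
$L=1$ with probability one, and equal mean losses, if and only if their
directions form a regular $N$-gon in a plane. Thus any perceptrons which
settle into an optimal and fair state must end up in a plane.

\item[(ii)] For every input sequence, in particular for the true history,
and for every $T$,
\begin{equation}\label{any}
\frac1T\sum_{t=0}^{T-1}L_t\;\le\;2+N\eta+\frac{D_0}{\eta T}\;.
\end{equation}

\item[(iii)] For random patterns,
\begin{equation}\label{lin}
\frac1T\sum_{t=0}^{T-1}\E\Big[L_t-1+\frac{u_t^2}{4}\Big]
\;\le\;N\eta+\frac{D_0}{\eta T}\;.
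\end{equation}
If $\eta\le1/(256N^5)$, then also
\begin{equation}\label{exp}
\frac1T\sum_{t=0}^{T-1}\E[L_t-1]
\;\le\;4N\eta\,e^{-1/(16N\eta)}+\frac{3D_0}{\eta T}\;.
\end{equation}
Since $G^2-1\le(N+1)(L-1)$, in this range of $\eta$
\begin{equation}\label{main}
\langle G^2\rangle\;\le\;1+e^{-1/(16N\eta)}\;.
\end{equation}

\item[(iv)] Divide time into blocks, the $k$th of which has $k$ rounds
and the learning rate $\eta=k^{-3/2}/2$. This schedule does not depend on
$N$. For a clock, and with probability one for random patterns,
$D_t\to0$,
\begin{equation}\label{exact}
G_t^2=1\quad\mbox{for all but finitely many }t\;,
\end{equation}
and every agent wins the fraction $n/N$ of the rounds. For a clock,
Eq.~(\ref{exact}) also holds at every constant learning rate below a
threshold $\eta_0(N,\omega)>0$.
\end{itemize}

The mechanism is geometric. Let $\lambda(\theta)=-S\sign\cos(\theta-\phi)$
be the amount which an observer at angle $\theta$ would pay without
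influencing $S$. Eq.~(\ref{rule}) applies the same continuous, piecewise
linear map to all agents, and its slope is $1+\eta\lambda(\theta)>0$. The
losing half of the circle is stretched, the winning half is compressed,
and the cyclic order is conserved. The gaps change exactly as
\begin{equation}\label{gap}
a_i\to a_i(1+\eta b_i)\;,\qquad
b_i=\frac1{a_i}\int_{\theta_{i-1}}^{\theta_i}\lambda(\theta)\,d\theta
\;\in[-1,1]\;.
\end{equation}
With $-\ln(1+z)\le-z+z^2$ for $|z|\le1/2$ we obtain
\begin{equation}\label{step}
D_{t+1}-D_t\le N\eta^2-\eta X_t\;,\qquad X=\sum_ib_i\;.
\end{equation}
The sum $X$ is a smoothed version of the loss
$L=\sum_i\lambda(\theta_i)$. This is the reason for the triangle wave.
For a Hebbian step the stretching rate is $-S\cos(\theta-\phi)$, and its
sum over the agents detects only their center of mass.

In each round there are $m=(N+L)/2$ losers. The $m-1$ gaps between them
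lie inside the losing half circle and have $b_i=1$. The other $N-m+1$
gaps have $b_i\ge-1$. Therefore
\begin{equation}\label{XL}
-1\le L-2\le X\le N\;.
\end{equation}
Summing Eq.~(\ref{step}) over $t$ and using $D_T\ge0$ proves (ii).
Nothing has been assumed about the inputs.

For a uniform $\phi$ the constant 2 in Eq.~(\ref{XL}) can be replaced by
1 on average. Let $p(\theta)=\overline{\lambda(\theta)}$, so that
$p(\theta_i)=p_i$ and $\sum_ip_i=\overline L$. Two perceptrons at an
angle $y\le\pi$ disagree with probability $y/\pi$, hence
$|p(\theta+y)-p(\theta)|\le2y/\pi$. Inside gap $i$ this gives
\[
p(\theta_{i-1}+y)\ge
\max\Big\{p_{i-1}-\frac{2y}{\pi}\,,\;p_i-\frac{2(a_i-y)}{\pi}\Big\}\;.
\]
Averaging over $0\le y\le a_i$ yields
\[
\overline{b_i}\ge\frac{p_{i-1}+p_i}{2}-\frac{a_i}{2\pi}
+\frac{\pi(p_i-p_{i-1})^2}{8a_i}\;.
\]
We sum over $i$ and use $\sum_ia_i=2\pi$. Around the circle
$\sum_i|p_i-p_{i-1}|\ge2u$, so the Cauchy--Schwarz inequality gives
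$\sum_i(p_i-p_{i-1})^2/a_i\ge2u^2/\pi$. The result is
\begin{equation}\label{key}
\Gamma\equiv\overline X\;\ge\;(\overline L-1)+\frac{u^2}{4}\;\ge\;0\;.
\end{equation}
Both excess loss and unfairness drive $D$ down. Taking the expectation of
Eq.~(\ref{step}) and summing over $t$ proves Eq.~(\ref{lin}).

Next we relate the losses to the shape of the configuration. Define
\begin{equation}\label{ell}
\ell_i=\pi-(\theta_{i+n}-\theta_i)\;,\qquad\mbox{so that}\qquad
\sum_i\ell_i=\pi\;,\qquad a_i=\ell_i+\ell_{i+n}\;.
\end{equation}
If all $\ell_i>0$, any $n+1$ consecutive gaps add up to more than $\pi$.
Then no half circle contains $n+2$ agents, and $L=1$ for every input. We
call such a configuration \emph{perfect}.

In any configuration, agents $i$ and $i+n$ agree with probability
$|\ell_i|/\pi$. When they agree, so do all agents on the shorter arc
between them. These are at least $n+1$ including the ends, so both lose.
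When they disagree, their payments cancel. Hence
\begin{equation}\label{pair}
p_i+p_{i+n}=\frac2\pi|\ell_i|\;,\qquad
\overline L-1=\frac1\pi\sum_i(|\ell_i|-\ell_i)\;,
\end{equation}
where the second equation is the sum of the first over $i$.

We can now prove (i). The regular polygon has $\ell_i=\pi/N$, so it is
perfect, and it is fair by symmetry. Conversely, suppose that vectors in
$\mathbb R^M$ give $L=1$ almost surely and $p_i=1/N$ for all $i$. No two
are antiparallel, since this would imply $p_i=-p_j$. Planarity follows by
the argument which Bilyk, Dai and Matzke used for sums of angles
\cite{BDM}. If two vectors were parallel, or spanned a plane containing
no third one, a small change of a suitable input would flip at least two
outputs from $-1$ to $+1$ and none the other way. This would change
$\sum_i\sigma^i$ by at least 4, which is impossible. By the
Sylvester--Gallai theorem, finitely many distinct lines through the
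origin are coplanar if the plane of any two contains a third. So the
vectors lie in a plane, where Eq.~(\ref{pair}) gives $\ell_i=\pi/N$ and
thus $a_i=2\pi/N$.

For the dynamics we need two quantitative statements about planar
configurations:
\begin{gather}
D<\frac1{2N}\quad\Longrightarrow\quad
\mbox{the configuration is perfect,}\label{basin}\\
\Gamma\ge\min\Big\{\frac1{16N^2}\,,\;\frac{D}{4N^3}\Big\}\;.\label{rate}
\end{gather}
For the first, suppose $\ell_i\le0$. Then $n$ of the gaps cover at least
half of the circle, while their uniform weight is $n/N=1/2-1/(2N)$. By
Pinsker's inequality \cite{Cover}, a relative entropy is at least twice
the squared difference of the two probabilities of any event. This gives
$D/N\ge1/(2N^2)$.

For the second, suppose $\Gamma<1/(16N^2)$. Eq.~(\ref{key}) gives
$u<1/(2N)$. The mean of the $p_i$ is $\overline L/N\ge1/N$, so every
$p_i>1/(2N)$, and $|\ell_i|>\pi/(2N)$ by Eq.~(\ref{pair}). A negative
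$\ell_i$ would give $\overline L-1>1/N$, contradicting Eq.~(\ref{key}).
So all $\ell_i>0$ and $\overline L=1$, which implies $|p_i-1/N|\le u$ and
$|\ell_i/\pi-1/N|\le u$. The numbers $z_i=Na_i/2\pi-1$ therefore satisfy
$|z_i|\le Nu<1/2$ and $\sum_iz_i=0$. Hence
$D\le\sum_iz_i^2\le N^3u^2\le4N^3\Gamma$, which proves Eq.~(\ref{rate}).

Eq.~(\ref{basin}) shows that small fluctuations around the polygon cost
nothing. To obtain Eq.~(\ref{exp}) we show that large ones are
exponentially rare. In a perfect configuration the losers are the agents
$i,\dots,i+n$ with probability $\ell_i/\pi$. The losing half circle then
starts at $\theta_i-y$, with $y$ uniform in $(0,\ell_i)$. It contains $n$
whole gaps, misses $n-1$, and cuts the gaps $i$ and $i-n$. Thus
\[
X=\frac{2y}{a_i}+\frac{2(\ell_i-y)}{a_{i-n}}-1\;.
\]
With $r_i=(\ell_i-\ell_{i+n})/a_i$, this runs linearly from $-r_{i-n}$ to
$r_i$; in particular $|X|\le1$. The trapezoidal rule is exact for $X$ and
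overestimates the convex function $X^2$. After a shift of the index,
\begin{equation}\label{var}
\Gamma=\sum_i\frac{\ell_i}{2\pi}(r_i-r_{i-n})
=\sum_i\frac{a_ir_i^2}{2\pi}\;,\qquad
\overline{X^2}\le\sum_i\frac{\ell_i}{2\pi}(r_i^2+r_{i-n}^2)=\Gamma\;.
\end{equation}

Now let $\eta\le1/(256N^5)$, $\beta=1/(3\eta)$, and
\[
f(D)=\int_0^D\exp\Big(\beta\min\Big\{y,\frac1{4N}\Big\}\Big)\,dy\;.
\]
By Eq.~(\ref{step}), $f(D_{t+1})\le f(D_t+Z)$ with $Z=N\eta^2-\eta X$. We
claim that the mean change $F$ of $f$ in one round satisfies
\begin{equation}\label{drift}
F\le\tfrac23\,\eta\,f'(D)\,(2N\eta-\Gamma)\;.
\end{equation}
If $D<1/(2N)$, then $|Z|\le2\eta$, and over this range
$f''\le\beta e^{2/3}f'(D)\le2\beta f'(D)$. Taylor's formula gives
$F\le f'(D)(\overline Z+\beta\overline{Z^2})$. Here
$\overline Z=\eta(N\eta-\Gamma)$, and
$\overline{Z^2}\le\eta^2(\Gamma+N\eta)$ by Eq.~(\ref{var}), which yields
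Eq.~(\ref{drift}). If $D\ge1/(2N)$, then $D+Z\ge D-N\eta\ge1/(4N)$. In
this range $f$ is linear, so $F\le\eta f'(D)(N\eta-\Gamma)$, and
Eq.~(\ref{drift}) holds again.

For $D\ge1/(16N)$, Eq.~(\ref{rate}) gives $\Gamma\ge1/(64N^4)\ge4N\eta$,
and therefore $F\le-\eta f'(D)\Gamma/3$. For $D<1/(16N)$ we have
$F\le\frac43N\eta^2e^{\beta/(16N)}$. Moreover, $\overline L>1$ requires
$D\ge1/(2N)$, where $f'(D)=e^{\beta/(4N)}$ and $\Gamma\ge\overline L-1$.
Thus, in every configuration,
\[
F\le\frac\eta3\Big[4N\eta\,e^{\beta/(16N)}
-e^{\beta/(4N)}(\overline L-1)\Big]\;.
\]
We take expectations, sum over $t$, and use $f(D_T)\ge0$ and
$f(D_0)\le D_0e^{\beta/(4N)}$. This gives Eq.~(\ref{exp}) and completes
the proof of (iii).

We turn to (iv), where it suffices that the inputs are evenly
distributed. Consider a block of $B$ rounds at the rate $\eta$, with
$h=B\eta\le1/2$. Let $\Delta$ be the discrepancy of its input angles,
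that is, the supremum over all arcs of the absolute difference between
the fraction of the $\phi_t$ in the arc and its length divided by $2\pi$.
We claim that
\begin{equation}\label{block}
\Big|\frac1B\sum_tX_t-\Gamma\Big|\le C(\Delta+\sqrt h)\;,\qquad
\Big|\frac1B\sum_t\lambda^i_t-p_i\Big|\le C(\Delta+\sqrt h)\;,
\end{equation}
where $\Gamma$ and $p_i$ refer to the start of the block and $C$ depends
only on $N$.

First keep the weights frozen. As functions of $\phi$, $S$ and
$\lambda^i$ jump only at the $2N$ points $\theta_j\pm\pi/2$. Each $Sb_i$
is an average of square waves, so it is bounded by 1 and has total
variation at most 4. Hence the variations of $X$ and $\lambda^i$ are
bounded in terms of $N$ alone. By Koksma's inequality \cite{KN}, a block
average differs from the uniform average by at most $\Delta$ times the
variation.

In fact each agent moves by at most $\delta=\pi h/2<1$ during the block.
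The fraction of rounds in which $\phi_t$ lies within $\sqrt\delta$ of one
of the $2N$ points is at most $2N(\sqrt\delta/\pi+\Delta)$. In these
rounds $X$ and $\lambda^i$ differ from their frozen values by at most
$2N$. In all other rounds every decision, and thus $S$, has its frozen
value. So has every $b_i$, except for the at most two gaps which contain
one of the points $\phi_t\pm\pi/2$. Such a gap has initial length
$a_i>2\sqrt\delta$. Both $a_i$ and $a_ib_i$ differ from their frozen
values by at most $2\delta$, so $b_i$ differs by at most
$4\delta/a_i\le2\sqrt\delta$. Adding these errors proves
Eq.~(\ref{block}).

Fix $0<d\le1/(6N)$ and put $\kappa=d/(4N^3)$. By Eq.~(\ref{rate}),
$\Gamma\ge\kappa$ whenever $D\ge d$. Suppose that the sum of $h$ over the
blocks diverges, and that from some block on
\begin{equation}\label{cond}
N\eta+C(\Delta+\sqrt h)\le\kappa/2\;,\qquad h(1+N\eta)\le d\;.
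\end{equation}
By Eqs.~(\ref{step}) and (\ref{block}), each such block which starts with
$D\ge d$ lowers $D$ by at least $h\kappa/2$. So one of them starts with
$D<d$. By Eqs.~(\ref{step}) and (\ref{XL}), $D$ rises by at most $d$
within a block. By induction all later blocks start with $D<2d$, and
$D<3d\le1/(2N)$ holds at all later times. Eq.~(\ref{basin}) then gives
Eq.~(\ref{exact}).

It remains to check Eq.~(\ref{cond}). For a clock, $\Delta$ depends only
on the length of the block, and it tends to zero by Weyl's
equidistribution theorem \cite{KN}. Choosing first $B$ large and then
$\eta$ small proves the statement on constant rates. For $k$ random
patterns, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}
gives ${\rm Prob}(\Delta>\epsilon)\le2e^{-k\epsilon^2/2}$. This is
summable in $k$, so $\Delta\to0$ almost surely. The schedule of (iv) has
$h=k^{-1/2}/2$, which tends to zero and has a divergent sum. For both
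kinds of input, Eq.~(\ref{cond}) therefore holds eventually for every
$d$, and $D_t\to0$.

Consequently $\ell_i\to\pi/N$, and $p_i+p_{i+n}\to2/N$ for all $i$. The
shift $i\to i+n$ runs through a single cycle of odd length $N$, so these
relations force $p_i\to1/N$. By Eq.~(\ref{block}) the block averages of
$\lambda^i$ have the same limit. So has the time average, because the
current block is a vanishing fraction of the elapsed time. A mean payment
of $1/N$ means that the fraction $n/N$ of the rounds is won. This
completes the proof of (iv).

The triangle rule improves on the earlier strategies in two respects.
Firstly, its loss is smaller. The factor $N$ in Eq.~(\ref{old}) is
removed, and with $\eta=1/N$ and random initial weights the mean loss is
of order one after $O(N^2)$ rounds, even for the true history. The
comparison with Eq.~(\ref{rmk}) does not depend on how the two rates are
scaled. For a game of $T$ rounds with random patterns, choose
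$1/\eta=\max\{256N^5,16N\ln T\}$. By Eq.~(\ref{exp}) the expected total
excess $\sum_t(L_t-1)$ is $O(N^6+N^2\ln T)$. The stochastic strategy with
fixed $\rho$ pays $\rho$ per round and waits about $1/\rho$ rounds for
its first correction, so its total excess is at best of order $\sqrt T$.
With a clock, the total excess of the perceptrons is finite.

Secondly, fairness does not depend on continued adaptation. The switching
probability of the stochastic strategy can also be lowered in time
\cite{Review,Biswas}, but once switching stops the same $n+1$ agents lose
forever. In the polygon learning can be switched off, and with random
patterns each agent still wins every round with probability $n/N$,
independently of the past.

Some questions remain. Our bounds on the transient are much longer than
the convergence times of Refs.~\cite{DSC,Biswas,RD}, and we do not expect
the power $N^5$ in (iii) to be sharp. With the true history as input we
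have proved only Eq.~(\ref{any}); whether this case also leads to $|G|=1$
and equal profits is open. Finally, the plane was made part of the common
algorithm. By (i) some plane has to be selected, and it would be
interesting to find an isotropic rule under which the networks select it
spontaneously.

\end{document}
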